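\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{parskip}
\usepackage{mdframed}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\def\M{\mathsf{M}}
\def\oM{\overline{\mathsf{M}}}
\def\sN{\mathsf{N}}
\def\p{\mathsf{p}}
\def\B{\mathbb{B}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[The harmonic map heat flow on conic manifolds]{An elementary approach to the harmonic map heat flow on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Shao and Wang on the harmonic map heat flow from a conic manifold to a closed manifold: short time existence and uniqueness in Mellin Sobolev spaces, and global existence for targets of nonpositive curvature. The required maximal regularity is derived from the maximum principle for an ordinary differential operator. Global existence needs neither a Bochner formula nor a bound on the initial gradient. We cover all parameters in the original statements except for a range in dimensions two and three, where we show that those statements are false.
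\end{abstract}
\maketitle

\section{\bf Introduction}

Consider a compact smooth manifold of dimension $n+1\geq 2$ whose boundary $\B$, possibly disconnected, carries a metric $g_\B$. Its interior $\M$ becomes a {\em conic manifold} when it is given a smooth metric $g$ such that
$$
g=dx^2+x^2g_\B(y)\quad\text{on a collar }(0,1]\times\B .
$$
Collapsing each component of $\B$ to a point, called a {\em tip}, produces a compact space $\oM$.

Let $\sN$ be a closed Riemannian manifold, isometrically embedded in $\R^L$ with second fundamental form $A$. The harmonic map heat flow is the problem
\begin{equation}\label{HHF}
\left\{\begin{aligned}
\partial_tu-\Delta_gu&=A_g(u)(\nabla u,\nabla u)&&\text{on }(0,T)\times\M,\\
u(0)&=u_0&&\text{on }\M,
\end{aligned}\right.
\end{equation}
for a map $u$ with values in $\sN$. The subscript in $A_g$ denotes the trace with respect to $g$. The sign of $A$ is the one that makes \eqref{HHF} the negative gradient flow of $\frac12\int_\M|\nabla u|^2\,dv_g$.

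For closed domains, J.~Eells and J.~H.~Sampson \cite{ES} proved short time existence, and global existence when $\sN$ has nonpositive sectional curvature. Under the same curvature condition, P.~Hartman \cite{Har} showed that the distance between two solutions does not increase. See \cite{Ham} for domains with boundary and \cite{LT} for noncompact domains. The regularity of flows into CAT(0) spaces has recently been studied in \cite{LSSW,ZZ} and, for singular domains with a synthetic lower Ricci bound, in \cite{HZZ}. A conic manifold need not satisfy such a bound.

Conic domains were treated by Y.~Shao and C.~Wang \cite{SW}, and the purpose of this article is to give a simpler proof of their two main theorems. Let $\lambda_1<0$ be the largest nonzero eigenvalue of $\Delta_\B$. Given a weight $\gamma\in\R$, define $\beta$ and $\nu>0$ by
$$
\beta=\gamma+2-\frac{n+1}{2},\qquad \nu(\nu+n-1)=-\lambda_1 .
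$$
We use the same hypothesis in all dimensions.
\begin{mdframed}
\begin{itemize}
\item[(H)] $p>n+3$ and $2/p<\beta<\min\{2,\nu\}$.
\end{itemize}
\end{mdframed}
The Mellin Sobolev spaces $\cH^{s,\gamma}_p$ are recalled in Section~\ref{S2}. Let $\omega(x)$ be a cut-off function on the collar that equals $1$ near $x=0$. We write $\cE$ for the space of functions $\omega(x)c(y)$ with $c:\B\to\R^L$ locally constant. If $\B$ is connected, then $\cH^{2,\gamma+2}_p\oplus\cE=\cH^{2,\gamma+2}_p\oplus\R^L$.

\begin{theorem}\label{T1}
Assume (H). Let $u_0=w_0+\p$, where $\p\in\sN$ and
$$
w_0\in\cH_p^{2-\frac2p+\delta,\gamma+2-\frac2p+\delta}(\M,\sN-\p)
$$
for some $\delta>0$. Then, for some $T>0$, problem \eqref{HHF} has a unique solution
\begin{equation}\label{class}
u\in L_p\big([0,T),\cH^{2,\gamma+2}_p(\M,\R^L)\oplus\cE\big)\cap H^1_p\big([0,T),\cH^{0,\gamma}_p(\M,\sN)\big).
\end{equation}
This solution belongs to $C^\infty((0,T)\times\M,\sN)$.
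\end{theorem}

\begin{theorem}\label{T2}
If in addition $\sN$ has nonpositive sectional curvature, then Theorem~\ref{T1} holds for every $T>0$.
\end{theorem}

These statements compare with \cite[Theorems~1.1 and 1.2]{SW} as follows.
\begin{itemize}
\item Condition (B0) of \cite{SW} implies $p>n+3$ and $4/p<\beta<2$, and each of (B1), (B2), (B3) implies $\beta<\nu$. All these cases are therefore covered. The assumption $\|\nabla w_0\|_\infty<\infty$ of the global theorem is not needed.
\item For $n=1,2$, the alternative conditions (A) and (A$'$) of \cite{SW} imply $p>n+3$ and $\beta>4/p$. They are covered whenever $\beta<\min\{2,\nu\}$. They also allow $\beta\geq\min\{2,\nu\}$, but then the conclusion is false on every $\M$, already for $\sN=S^1$; see Proposition~\ref{sharp}(i).
\item In \cite{SW}, the space $\cE$ is identified with $\R^L$. For disconnected $\B$ this must be read as one constant for each tip; see Proposition~\ref{sharp}(ii).
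\end{itemize}

The main difficulty is maximal $L_p$-regularity for $\Delta_g$ with domain $\cH^{2,\gamma+2}_p\oplus\cE$. In \cite{SW} it is imported from a theorem of N.~Roidos and E.~Schrohe \cite{RS} on bounded imaginary powers, which rests on the cone pseudodifferential calculus; see also \cite{CSS,SS}. Related estimates were obtained from a heat kernel parametrix by T.~Behrndt \cite{Be} and, on Euclidean cones, from Green functions by A.~I.~Nazarov \cite{Na}.

We prove the estimate directly. Subtracting from a solution its mean over the ball of radius $x$ about the tip replaces the zero eigenvalue of $-\Delta_\B$ by $2(n+1)$. The norm of the difference in the variables $(t,y)$ is then a subsolution of an Euler equation in $x$, which can be solved explicitly. After this, one interpolation inequality handles the nonlinearity in both theorems. We do not need the classification of closed extensions, $\mathcal R$-sectoriality, or interpolation and composition theorems for Mellin Sobolev spaces.

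Several ingredients are borrowed. Proving a weighted estimate of order zero and upgrading it by rescaled interior estimates is a familiar scheme; see \cite{Kr,Seo} and \cite[Proposition~4.1]{Be}. The identity for ball means is a form of the classical relation between radial Laplacians in dimensions differing by two. The tubular neighbourhood argument goes back to \cite{ES} and is also used in \cite{SW}. The comparison of a solution with its time translates is Hartman's idea \cite{Har}; see also \cite{SY,ZZ,HZZ}. Absorbing a quadratic gradient term by small oscillation is a standard device in the theory of quasilinear equations, cf.~\cite{LSU}.

Section~\ref{S2} describes the function spaces, and Section~\ref{S3} contains the linear theory. Theorems~\ref{T1} and \ref{T2} are proved in Sections~\ref{S4} and \ref{S5}. The counterexamples are in Section~\ref{S6}.

\textbf{Notations:}

We extend $x$ smoothly to $\M$ with $x>1$ off the collar, and write $\Delta=\Delta_g$ and $D=x\partial_x$. On the collar,
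$$
x^2\Delta=D^2+(n-1)D+\Delta_\B ,
$$
and $\bar u$ denotes the function obtained by averaging $u$ over each component of $\B$. The letter $r$ runs through $1,\frac12,\frac14,\dots$, and $u(r\,\cdot)$ is the function $u(rx,y)$. Target spaces are omitted from the notation.

\section{\bf Function spaces}\label{S2}

In this section we assume only that $p>n+3$ and $2/p<\beta<2$. We put $\alpha=\beta-2/p>0$.

\subsection{\bf Classical estimates}
Let $\Omega\Subset\M$ be open with smooth boundary and $Q=(a,b)\times\Omega$. The space $W^{2,1}_p(Q)$ consists of the functions with $u,\partial_tu,\nabla u,\nabla^2u\in L_p(Q)$. Besides interior Schauder theory, we use three textbook facts, none of which involves the conic structure.
\begin{itemize}
\item[(C1)] If $\Omega'\Subset\Omega$ and $a<a'<b$, then
$$
\|u\|_{W^{2,1}_p((a',b)\times\Omega')}\leq C\big(\|(\partial_t-\Delta)u\|_{L_p(Q)}+\|u\|_{L_1(Q)}\big).
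$$
See \cite[Chapter~IV, \S\S9--10]{LSU}. The $L_1$-norm suffices because, after subtracting the solution with the same right-hand side and zero initial and boundary values, one is left with a caloric function.
\item[(C2)] $W^{2,1}_p(Q)\hookrightarrow C([a,b],W^{2-2/p}_p(\Omega))$, and the trace at $t=a$ has a bounded right inverse. Since $p>n+3$, the $W^{2,1}_p$-norm also controls a H\"older norm of $u$ and $\nabla u$ on $\overline Q$. See \cite[Chapter~II, \S3]{LSU}. We recall that $H^{s+\varepsilon}_p\hookrightarrow W^s_p\hookrightarrow H^{s-\varepsilon}_p$ for $\varepsilon>0$.
\item[(C3)] On any Riemannian manifold, the semigroup $e^{t\Delta}$ of the Friedrichs Laplacian increases neither the $L_1$-norm nor the $L_\infty$-norm \cite[Chapters~5 and 7]{Gr}.
\end{itemize}
We also need Hardy's inequality on $(0,1)$:
\begin{equation}\label{Hardy}
\Big\|x^{-\sigma}\int_0^xh(s)\,\frac{ds}{s}\Big\|_{L_p(dx/x)}\leq\frac1\sigma\|x^{-\sigma}h\|_{L_p(dx/x)},\qquad\sigma>0 .
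\end{equation}

\subsection{\bf Mellin Sobolev spaces}
Fix $0\leq\chi\in C_c^\infty((\frac14,1))$ such that $\omega(x):=\sum_r\chi(x/r)$ is at most $1$ and equals $1$ for $0<x\leq\frac12$. Near the tips, $u\in\cH^{s,\vartheta}_p$ means that $x^{\frac{n+1}2-\vartheta}\omega u$ is of class $H^s_p$ in the cylindrical coordinates $(-\log x,y)$. By the localization principle for $H^s_p$ \cite[2.4.7]{Tr}, we may take
\begin{equation}\label{Mellin}
\|u\|^p_{\cH^{s,\vartheta}_p}=\|(1-\omega)u\|_{H^s_p}^p+\sum_r r^{(\frac{n+1}2-\vartheta)p}\,\|\chi\,u(r\,\cdot)\|^p_{H^s_p}.
\end{equation}
Introduce the measure
$$
d\fm=x^{(2-\beta)p-n-1}\,dv_g ,
$$
which equals $x^{(2-\beta)p}\frac{dx}{x}dy$ on the collar. For integers $k\geq0$, we have $u\in\cH^{k,\gamma}_p$ exactly when $x^j\nabla^ju\in L_p(\fm)$ for $0\le j\leq k$, and $\cH^{k,\gamma+2}_p=x^2\cH^{k,\gamma}_p$. The measure $\fm$ is finite since $\beta<2$. H\"older's inequality gives $L_p(\fm)\hookrightarrow L_1(dv_g)$ since $\beta+n-1>0$.

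\begin{lem}\label{domain}
The space $X=\cH^{2,\gamma+2}_p\oplus\cE$ consists of the functions for which $u$, $x^{-1}\nabla u$ and $\nabla^2u$ lie in $L_p(\fm)$, with equivalence of norms.
\end{lem}
\begin{proof}
Elements of $X$ clearly have this property. Conversely, the Poincar\'e inequality on $\B$ bounds $x^{-2}(u-\bar u)$ by $x^{-1}\nabla u$ in $L_p(\fm)$ on the collar. By \eqref{Hardy} with $\sigma=\beta$ and $h=|D\bar u|$, the limit $c=\lim_{x\to0}\bar u$ exists and $x^{-2}(\bar u-c)$ obeys the same bound. This controls $x^{-2}(u-c)$, and hence also $c=u-(u-c)$.
\end{proof}

\subsection{\bf The solution space}
For a compact interval $J$, let $\|\cdot\|$ be the norm of $\F(J)=L_p(J\times\M,dt\,d\fm)$. By Lemma~\ref{domain}, the space $\E(J)=L_p(J,X)\cap H^1_p(J,\cH^{0,\gamma}_p)$ appearing in \eqref{class} is normed by
$$
\|u\|_\E=\|u\|+\|\partial_tu\|+\|x^{-1}\nabla u\|+\|\nabla^2u\| .
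$$
Let $\E_0(J)$ be the subspace of functions that vanish at the left endpoint of $J$. In the next two proofs, $\Omega=(\frac14,1)\times\B$ and $Q=(0,1)\times\Omega$.

\begin{lem}\label{cont}
$\E(J)\hookrightarrow C(J\times\oM)$. On $\E_0(J)$, the embedding constant is uniform for $|J|\leq1$.
\end{lem}
\begin{proof}
It suffices to treat $J=[0,1]$. The first assertion then follows by a linear change of time, and the second by extending by zero to earlier times.

Away from the tips we use (C2). For $[t_0,t_0+r^2]\subset J$, put $u_r(t,x,y)=u(t_0+r^2t,rx,y)$. By a change of variables, the $L_p(Q)$-norms of $\partial_tu_r$, $\nabla u_r$ and $\nabla^2u_r$ are at most $Cr^\alpha\|u\|_\E$. The Poincar\'e inequality gives a locally constant $c_r$ with
\begin{equation}\label{osc}
\|u_r-c_r\|_{W^{2,1}_p(Q)}\leq Cr^\alpha\|u\|_\E .
\end{equation}
So the oscillation of $u_r$ on each component of $\overline Q$ is at most $Cr^\alpha\|u\|_\E$. Summing over $r$, we see that $u(t,\cdot)$ has a limit $c(t)$ at each tip, and that
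\begin{equation}\label{tip}
|u(t,x,y)-c(t)|\leq Cx^\alpha\|u\|_\E
\end{equation}
uniformly in $t$. This proves the lemma.
\end{proof}

\begin{lem}\label{ext}
For $u_0$ as in Theorem~\ref{T1}, there is $U\in\E([0,1])$ with $U(0)=u_0$.
\end{lem}
\begin{proof}
Use (C2) to extend $\chi\,w_0(r\,\cdot)$ to $W_r\in W^{2,1}_p(Q)$. After multiplication by a fixed cut-off function, $W_r$ vanishes near $t=1$ and near $\partial\Omega$, and we continue it by zero. The terms of $W=\sum_rW_r(t/r^2,x/r,y)$ have supports of bounded overlap. The same change of variables as above and \eqref{Mellin} give
$$
\|W\|_\E^p\leq C\sum_rr^{-\alpha p}\|\chi\,w_0(r\,\cdot)\|^p_{W^{2-2/p}_p}<\infty .
$$
Moreover $W(0)=\omega w_0$. It remains to add $\p$ and a compactly supported extension of $(1-\omega)w_0$.
\end{proof}

The next lemma is a weighted Gagliardo--Nirenberg inequality, cf.~\cite{Ni}. We write
$$
[u]=\big\||\nabla u|^2\big\|^{1/2}=\|\nabla u\|_{L_{2p}(J\times\M,\,dt\,d\fm)} .
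$$

\begin{lem}\label{GN}
For $u\in\E(J)$ we have $[u]^2\leq C\|u\|_\infty\|u\|_\E$, with $C$ independent of $J$.
\end{lem}
\begin{proof}
Fix $t$ with $u(t)\in X\subset C^1(\M)$, and let $\zeta=1-\omega(x/\varepsilon)$. The gradient of $\zeta$ and the logarithmic gradient of $d\fm/dv_g$ are bounded by $C/x$. Integration by parts therefore gives
$$
\int\zeta^p|\nabla u|^{2p}\,d\fm\leq C\|u\|_\infty\int\big(\zeta|\nabla u|^2\big)^{p-1}\big(|\nabla^2u|+x^{-1}|\nabla u|\big)\,d\fm .
$$
The left side is finite. By H\"older's inequality it is at most $C\|u\|_\infty^p\|u(t)\|_X^p$. Let $\varepsilon\to0$ and integrate in $t$.
\end{proof}

\section{\bf The heat operator on conic manifolds}\label{S3}

\subsection{\bf The maximum principle}

\begin{lem}\label{MP}
Let $v$ be bounded and continuous on $[a,b]\times\M$. Suppose that $v$ is smooth and $(\partial_t-\Delta)v\leq0$ for $a<t<b$. Then $v\leq\sup_\M v(a)$.
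\end{lem}
\begin{proof}
The function $\psi=-\omega\log x\geq0$ is superharmonic near the tips, so $\Delta\psi<C$ on $\M$. For $\varepsilon>0$, the function $v-\varepsilon(\psi+C(t-a))$ is a strict subsolution that tends to $-\infty$ at the tips. For $b'<b$, its maximum over $[a,b']\times\M$ is therefore attained at $t=a$. Let $\varepsilon\to0$.
\end{proof}

\subsection{\bf Maximal $L_p$-regularity}

\begin{theorem}\label{MR}
Assume (H). For $|J|\leq1$, the map $\partial_t-\Delta:\E_0(J)\to\F(J)$ is an isomorphism, and its inverse $\mathcal S$ is bounded independently of $J$.
\end{theorem}
\begin{proof}
Injectivity follows from interior regularity and Lemmas~\ref{cont} and \ref{MP}. By extension by zero and density, it remains to solve $(\partial_t-\Delta)u=f$, $u(0)=0$, with $\|u\|_\E\leq C\|f\|$, when $J=[0,1]$ and $f\in C_c^\infty((0,1)\times\M)$ is scalar.

Set $u(t)=\int_0^\infty e^{s\Delta}f(t-s)\,ds$. This is a smooth solution that vanishes for $t\leq0$. By (C3), $u$ and each of its time derivatives are bounded, and hence so is $\Delta u$. By (C3) and then (C1),
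\begin{equation}\label{away}
\sup_t\|u(t)\|_{L_1(dv_g)}+\|u\|_{W^{2,1}_p(J\times\{x>1/4\})}\leq C\|f\| .
\end{equation}
From now on we work on the collar.

{\it Step 1: Subtracting the ball mean.} Define
$$
\cA u(x)=\frac{n+1}{x^{n+1}}\int_0^x\bar u(s)s^n\,ds,\qquad a=\cA u,\qquad w=u-a .
$$
Then $w$ is bounded, and
\begin{equation}\label{Da}
Da=(n+1)\bar w .
\end{equation}
Since $\partial_x(x^n\partial_x\bar u)=x^n\overline{\Delta u}$ is bounded, $x^n\partial_x\bar u$ has a limit as $x\to0$. The limit is zero, because $\bar u$ is bounded and $x^{-n}$ is not integrable at $0$. Hence $x^2\cA\Delta u=(n+1)D\bar u$. On the other hand, using \eqref{Da} twice,
$$
x^2\Delta a=(n+1)(D+n-1)\bar w=(n+1)(D\bar u-2\bar w).
$$
As $\partial_ta=\cA\Delta u+\cA f$, we obtain
\begin{equation}\label{weq}
(\partial_t-\Delta)w+\frac{2(n+1)}{x^2}\,\bar w=h:=f-\cA f .
\end{equation}
Here $h$ is smooth and vanishes for small $x$. By \eqref{Hardy} with $\sigma=\beta+n-1$, we have $\|h\|\leq C\|f\|$.

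{\it Step 2: Comparison with an Euler equation.} Put
$$
\mu=\min\{2,\nu\},\qquad\mu'=\mu+n-1,\qquad\kappa=\mu\mu'=\min\{2(n+1),-\lambda_1\}.
$$
Then \eqref{weq} reads
\begin{equation}\label{Euler}
x^2\partial_tw+\cL w+Kw=x^2h,\qquad \cL=-D^2-(n-1)D+\kappa,
\end{equation}
where the operator $Kz=-\Delta_\B z+2(n+1)\bar z-\kappa z$ is nonnegative on $L_2(\B)$. Regard $w$ and $h$ as functions of $x$ with values in $Y=L_p(J,L_2(\B))$, and set
$$
R(x)=\|w(x)\|_Y,\qquad H(x)=x^2\|h(x)\|_Y .
$$
The operator $\cL$ annihilates $x^\mu$ and $x^{-\mu'}$. A $C^2$ solution of $\cL S=H$ on $(0,1)$ is therefore
$$
S(x)=R(1)x^\mu+\int_0^1G(x/s)H(s)\,\frac{ds}s,\qquad G(\tau)=\frac{\min\{\tau^\mu,\tau^{-\mu'}\}}{\mu+\mu'} .
$$

We claim that $R\leq S$. Suppose not, and let $S_\varepsilon=S+\varepsilon x^{-\mu'}$. The function $R$ is bounded and continuous, and $R(1)\leq S(1)$. So, for small $\varepsilon>0$, $R-S_\varepsilon$ attains a positive maximum at some $x_0\in(0,1)$. With $z=w(x_0)\in Y$, the functional
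$$
\ell(v)=\|z\|_Y^{1-p}\int_0^1\|z(t)\|_{L_2(\B)}^{p-2}\,\langle z(t),v(t)\rangle_{L_2(\B)}\,dt
$$
has norm one on $Y$, and $\ell(z)=R(x_0)$. Thus $\varphi(x)=\ell(w(x))$ satisfies $\varphi\leq R$, with equality at $x_0$. It follows that $\varphi-S_\varepsilon$ also has a positive maximum at $x_0$, whence
$$
\cL\varphi(x_0)>\cL S_\varepsilon(x_0)=H(x_0).
$$
However, $\ell(Kz)\geq0$, and since $z(0)=0$,
$$
\ell(\partial_tz)=\tfrac1p\|z\|_Y^{1-p}\|z(1)\|^p_{L_2(\B)}\geq0 .
$$
Applying $\ell$ to \eqref{Euler} at $x_0$ now gives $\cL\varphi(x_0)\leq H(x_0)$. This contradiction proves the claim.

Because $0<\beta<\mu$, the function $\tau^{-\beta}G(\tau)$ is integrable on $(0,\infty)$ with respect to $d\tau/\tau$. Also $R(1)\leq C\|f\|$ by \eqref{away} and (C2). Young's convolution inequality and $p\geq2$ yield
\begin{equation}\label{zero}
\|x^{-\beta}R\|_{L_p(dx/x)}\leq C\big(R(1)+\|x^{-\beta}H\|_{L_p(dx/x)}\big)\leq C\|f\| .
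\end{equation}

{\it Step 3: Rescaling.} By \eqref{zero} we have $\|x^{-2}\bar w\|\leq C\|f\|$, so \eqref{weq} gives $\|(\partial_t-\Delta)w\|\leq C\|f\|$. For each $r$ and each $t_0\in\{0,r^2,\dots,1-r^2\}$, apply (C1) to $w(t_0+r^2t,rx,y)$ on the fixed cylinders
$$
(0,1)\times(\tfrac14,\tfrac12)\times\B\ \subset\ (-1,1)\times(\tfrac18,1)\times\B .
$$
Take $p$-th powers, multiply by $r^{2-\beta p}$, and sum over $t_0$ and $r$. In the original variables the larger cylinders have bounded overlap, and the $L_1$-terms add up to at most $C\|x^{-\beta}R\|^p_{L_p(dx/x)}$. Hence
$$
\|x^{-2}w\|+\|x^{-1}\nabla w\|+\|\nabla^2w\|\leq C\|f\|\qquad\text{on }J\times\{x<\tfrac12\}.
$$
By \eqref{Da}, $x^{-1}|\nabla a|+|\nabla^2a|\leq Cx^{-2}(|\bar w|+|D\bar w|)$. Together with \eqref{away}, this bounds $\|x^{-1}\nabla u\|+\|\nabla^2u\|$ on all of $J\times\M$. Finally, $\partial_tu=\Delta u+f$ and $u(0)=0$ give the bounds for $\|\partial_tu\|$ and $\|u\|$.
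\end{proof}

\section{\bf Short time existence of the flow}\label{S4}

We assume (H) in this section and the next. Choose $\pi\in C_c^\infty(\R^L,\R^L)$ that agrees with the nearest point projection onto $\sN$ on a tubular neighbourhood $\mathsf T$ of $\sN$. Put
$$
F(u)=-g^{ij}\,\partial^2\pi(u)(\partial_iu,\partial_ju).
$$
For maps into $\sN$ we have $F(u)=A_g(u)(\nabla u,\nabla u)$. We first consider, for maps into $\R^L$, the problem
\begin{equation}\label{HHF2}
(\partial_t-\Delta)u=F(u),\qquad u(0)=u_0 .
\end{equation}
Clearly $\|F(u)\|\leq C[u]^2$, which is finite for $u\in\E(J)$. Let $|J|\leq1$. Lemmas~\ref{cont} and \ref{GN} give $\|v\|_\infty+[v]\leq C\|v\|_\E$ for $v\in\E_0(J)$. So, if $u,\tilde u\in\E(J)$ have the same initial value and $[u]\leq1$, then
\begin{equation}\label{Lip}
\begin{aligned}
\|F(u)-F(\tilde u)\|&\leq C[u]^2\|u-\tilde u\|_\infty+C\big([u]+[\tilde u]\big)[u-\tilde u]\\
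&\leq C\big([u]+[\tilde u]\big)\|u-\tilde u\|_\E ,
\end{aligned}
\end{equation}
with $C$ independent of $J$.

{\it Existence.} Suppose that $u_0=U(0)$ for some $U\in\E([0,T_0])$, and let $J=[0,T]$ with $T\leq\min\{1,T_0\}$. Then $u=U+v$ solves \eqref{HHF2} exactly when $v\in\E_0(J)$ is a fixed point of
$$
\Phi(v)=\mathcal S\big(F(U+v)-(\partial_t-\Delta)U\big).
$$
By dominated convergence and Theorem~\ref{MR}, both $[U]$ and $\|\Phi(0)\|_\E$ tend to $0$ with $T$. For small $\eta$ and $T$, \eqref{Lip} shows that $\Phi$ has Lipschitz constant at most $C([U]+\eta)$ on the ball $\|v\|_\E\leq\eta$. Choose $\eta$, and then $T$, so that this constant is at most $\frac12$ and $\|\Phi(0)\|_\E\leq\eta/2$. Then $\Phi$ is a contraction of the ball and has a fixed point.

{\it Uniqueness.} Suppose that two solutions $u,\tilde u\in\E([0,T])$ agree up to a time $t_0<T$. On a short interval $[t_0,t_0+\tau]$, Theorem~\ref{MR} and \eqref{Lip} give
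$$
\|u-\tilde u\|_\E\leq C\big([u]+[\tilde u]\big)\|u-\tilde u\|_\E\leq\tfrac12\|u-\tilde u\|_\E .
$$
So they agree beyond $t_0$. By continuity, they agree on $[0,T]$.

{\it Smoothness.} By (C2), $u$ and $\nabla u$ are locally H\"older continuous, and hence so is $F(u)$. Repeated use of interior Schauder theory gives $u\in C^\infty((0,T)\times\M)$.

{\it The constraint.} Suppose that $u_0$ takes values in $\sN$. By Lemma~\ref{cont}, after decreasing $T$ we may assume that $u$ takes values in $\mathsf T$. The vector $\xi=u-\pi(u)$ is normal to $\sN$ at $\pi(u)$, while
$$
(\partial_t-\Delta)\xi=-\partial\pi(u)F(u)
$$
is tangent there. Thus $(\partial_t-\Delta)|\xi|^2=-2|\nabla\xi|^2\leq0$, and Lemma~\ref{MP} gives $\xi=0$.

We have proved the following statement. In view of Lemma~\ref{ext}, it contains Theorem~\ref{T1}.

\begin{theorem}\label{local}
Assume (H). Let $u_0:\M\to\sN$ be the initial value of an element of $\E([0,T_0])$ for some $T_0>0$. Then \eqref{HHF} has a solution in $\E([0,T])$ for some $T>0$. On any interval $[0,T]$ there is at most one such solution, and it is smooth on $(0,T)\times\M$.
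\end{theorem}

Let $T^*$ be the supremum of all $T$ for which this solution exists. Further regularity properties are recorded in \cite[Sections~4 and 5]{SW}. They follow from the next proposition, which is not needed for Theorems~\ref{T1} and \ref{T2}.

\begin{prop}
For all small $\varepsilon>0$ and all integers $k\geq2$,
$$
u\in C\big([0,T^*),\cH_p^{2-\frac2p-\varepsilon,\gamma+2-\frac2p-\varepsilon}\oplus\cE\big)\cap C^\infty\big((0,T^*),X_k\big),
$$
where $X_k=\cH^{k,\gamma+2}_p\oplus\cE$.
\end{prop}
\begin{proof}
By \eqref{osc}, \eqref{tip} and (C2), each term of $\omega(u-c)=\sum_r\chi(x/r)(u-c)$ is continuous in $t$ with values in the first space, and has norm $O(r^\varepsilon)$ locally uniformly in $t$. This proves the first inclusion.

For regularity in time we use Angenent's parameter trick \cite{An}. Move the origin of time to just before a given point of $(0,T^*)$, so that this point is interior to an interval $J=[0,\tau]$ on which $[u]$ is small. The map $F:\E(J)\to\F(J)$ is smooth, because $u\mapsto\partial^2\pi(u)$ is smooth in the supremum norm and the remaining factor is a bounded quadratic map. For $\lambda$ near $1$, the function $v_\lambda(t)=u(\lambda t)-u(t)$ is small in $\E_0(J)$ and solves
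$$
\partial_t(u+v)-\lambda\Delta(u+v)-\lambda F(u+v)=0 .
$$
The derivative in $v$ at $(\lambda,v)=(1,0)$ is $\partial_t-\Delta-F'(u)$, which is invertible by Theorem~\ref{MR} and \eqref{Lip}. By the implicit function theorem, $v_\lambda$ is smooth in $\lambda$. Differentiating at $\lambda=1$ gives $t^j\partial_t^ju\in L_p(J,X)$ for all $j$. This settles the case $k=2$.

Suppose that the assertion holds for some $k\geq2$. By the rescaled Sobolev inequality, the $X_k$-norm controls $\sum_{j<k}\|x^j\nabla^ju\|_\infty$. Hence $\partial^2\pi(u)$, as a multiplier of $\cH_p^{k-1,\gamma}$, depends smoothly on $u\in X_k$. Also $(u,v)\mapsto\langle\nabla u,\nabla v\rangle$ is bounded from $X_k\times X_k$ to $\cH^{k-1,\gamma}_p$, since every term in the Leibniz rule has a factor of order less than $k$. So $\Delta u=\partial_tu-F(u)$ is smooth in $t$ with values in $\cH^{k-1,\gamma}_p$. The interior elliptic $L_p$-estimate, rescaled and summed over $r$, reads
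$$
\|v\|_{X_{k+1}}\leq C\big(\|\Delta v\|_{\cH^{k-1,\gamma}_p}+\|v\|_X\big).
$$
It gives the assertion for $k+1$.
\end{proof}

\section{\bf Global existence for targets of nonpositive curvature}\label{S5}

The argument in \cite{SW} uses the Bochner formula and a lower Ricci bound. On the collar, however, $\mathrm{Ric}_g=\mathrm{Ric}_{g_\B}-(n-1)g_\B$, and this is bounded below by a multiple of $g$ only if it is nonnegative. We use uniform continuity in time in place of a gradient bound.

Let $\sN$ have nonpositive sectional curvature, let $u$ be the solution from Theorem~\ref{local}, and suppose that $T^*<\infty$.

{\it Step 1: Uniform continuity in time.} Let $\iota$ be the injectivity radius of $\sN$. On the set $\{\dist<\iota\}\subset\sN\times\sN$, the distance agrees locally with that of the universal cover, which is convex \cite[Proposition~II.2.2]{BH}. So $\dist^2$ is smooth and convex on this set. For $0<\tau<T^*$, the pair $\mathbf u(t)=(u(t+\tau),u(t))$ solves the harmonic map heat flow into $\sN\times\sN$. By the chain rule, $q=\dist^2\circ\,\mathbf u$ satisfies
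$$
(\partial_t-\Delta)q=-g^{ij}\,\mathrm{Hess}(\dist^2)(\partial_i\mathbf u,\partial_j\mathbf u)\leq0\qquad\text{wherever }q<\iota^2 .
$$
By Lemma~\ref{cont}, $\sup_\M q(t)$ is continuous in $t$, and
$$
\theta(\tau):=\sup_\M\dist(u(\tau),u_0)\to0\qquad\text{as }\tau\to0 .
$$
If $\theta(\tau)<\iota$, Lemma~\ref{MP} gives $\sup_\M q(t)\leq\theta(\tau)^2$ as long as this supremum stays below $\iota^2$. It therefore never reaches $\iota^2$, and for all small $\tau$
\begin{equation}\label{Hartman}
\|u(t+\tau)-u(t)\|_\infty\leq\theta(\tau),\qquad0\leq t<T^*-\tau .
\end{equation}

{\it Step 2: Absorption.} We have $u(t_0)\in X$ for almost every $t_0$. Take such a $t_0$ close to $T^*$, and let $J=[t_0,T]$ with $T<T^*$. The function $v=u-u(t_0)$ lies in $\E_0(J)$ and solves
$$
(\partial_t-\Delta)v=\Delta u(t_0)+F(u).
$$
By Theorem~\ref{MR} and Lemma~\ref{GN},
$$
\|v\|_\E\leq C\big(\|\Delta u(t_0)\|+[u(t_0)]^2+[v]^2\big)\leq C_1+C_2\|v\|_\infty\|v\|_\E .
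$$
Here $C_1$ is independent of $T$, and $C_2$ is independent of both $t_0$ and $T$. By \eqref{Hartman}, we can fix $t_0$ so that $C_2\|v\|_\infty\leq\frac12$ for all $T<T^*$. Then $\|v\|_\E\leq2C_1$, and letting $T\to T^*$ gives $u\in\E([0,T^*])$.

Now $u(T^*)$ takes values in $\sN$ and is the initial value of $U(t)=u(T^*-t)$. Theorem~\ref{local} continues $u$ beyond $T^*$, which is a contradiction. We have obtained the following result, and with it Theorem~\ref{T2}.

\begin{theorem}
If $\sN$ has nonpositive sectional curvature, then the solution in Theorem~\ref{local} exists for all time. It belongs to $\E([0,T])$ for every $T>0$, and to $C^\infty((0,\infty)\times\M,\sN)$.
\end{theorem}

\section{\bf The range of admissible weights}\label{S6}

It remains to show that the cases of \cite[Theorems~1.1 and 1.2]{SW} not covered above are false.

\begin{prop}\label{sharp}
Let $\M$ be any conic manifold, $\sN=S^1\subset\mathbb C$, $p>n+3$ and $\beta>2/p$. Suppose that
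\begin{itemize}
\item[(i)] $\beta\geq\min\{2,\nu\}$; or
\item[(ii)] $\B$ is disconnected, and $\cE$ is replaced in \eqref{class} by the constant functions.
\end{itemize}
Then there is $u_0\in C^\infty(\M,S^1)$, equal to $1$ near the tips, for which \eqref{HHF} has no solution of class \eqref{class} for any $T>0$.
\end{prop}
\begin{proof}
If $\beta\geq2$, then $\fm(\M)=\infty$, and $\cH^{0,\gamma}_p$ contains no map into $S^1$. So let $\beta<2$, in which case Section~\ref{S2} applies.

In case (i), let $\sigma=\nu$ and let $e$ be a real eigenfunction of $\Delta_\B$ for $\lambda_1$. In case (ii), let $\sigma=0$ and let $e\neq0$ be real and locally constant with $\int_\B e=0$. In both cases $\sigma\leq\beta$ and $\Delta_\B e=-\sigma(\sigma+n-1)e$. Take $u_0=\exp(i\chi(x)e(y))$, and suppose that $u$ is a solution of class \eqref{class}.

By Lemma~\ref{cont} and homotopy lifting, $u=\exp(iv)$ with $v$ continuous on $[0,T]\times\oM$ and $v(0)=\chi e$. Equation \eqref{HHF} becomes $\partial_tv=\Delta v$. So $\varphi(t,x)=\int_\B v\,e\,dy$ is a bounded solution of
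\begin{equation}\label{mode}
x^2\partial_t\varphi=\big(D^2+(n-1)D-\sigma(\sigma+n-1)\big)\varphi .
\end{equation}
The values of $v$ at the tips form a function on $\B$ that is orthogonal to $e$. In case (ii) this holds because these values lift the same path in $S^1$ from the same starting point. Since $|\nabla v|=|\nabla u|$, \eqref{Hardy} gives
\begin{equation}\label{decay}
x^{-\beta}\varphi\in L_p\big((0,T)\times(0,1),dt\,dx/x\big).
\end{equation}

We have $\chi(\frac12)=1$, so after decreasing $T$ we may assume that $\varphi(t,\frac12)>0$ on $[0,T]$. The function $-\log x$ is a supersolution of \eqref{mode}. As in Lemma~\ref{MP}, bounded solutions therefore obey the comparison principle with no condition at $x=0$. Hence $\varphi\geq0$ for $x\leq\frac12$, and by the strong maximum principle $\varphi>0$ there for $t>0$. The function
$$
z(t,x)=x^\sigma\big(x^2+(4\sigma+2n+2)(t-T/2)\big)
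$$
also solves \eqref{mode}. For small $r$ it is negative on $\{T/4\}\times(0,r]$, and for small $\varepsilon>0$ we have $\varepsilon z\leq\varphi$ on $[T/4,T]\times\{r\}$. By comparison, $\varphi\geq\varepsilon z\geq cx^\sigma$ on $[3T/4,T]\times(0,r]$ with $c>0$. Since $\sigma\leq\beta$, this contradicts \eqref{decay}.
\end{proof}

For example, let $n=1$, let $\B$ be the unit circle, and take $p=10$ and $\gamma=\frac12$. Conditions (A) and (A$'$) of \cite{SW} hold, but $\beta=\frac32>\nu=1$. In \cite{SW} these conditions are treated by passing to the cone over $\B\times S^{3-n}$. That step changes the equation: the term $nx^{-1}\partial_x$ of the Laplacian becomes $3x^{-1}\partial_x$.

\end{document}
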